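\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\title{\bf Row-column composite likelihood for counting frequency rectangles: a proof of the Hasheminezhad--McKay conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arrays with balanced rows are easy to count, as are arrays with balanced columns, while frequency rectangles, which are balanced both ways, are not. We study the ratio of their number to a row-column composite count through a crossed model with independent complex random effects. For $m\times n$ arrays with $m\le n$ and $k+1\le c_0m$ symbols, where $c_0>0$ is an absolute constant, we show that the ratio is $e^{-k/2}\{1+O(k/m)\}$ for all symbol frequencies. This proves a conjecture of Hasheminezhad and McKay. We also find the next term, which gives the asymptotic number of $k\times n$ Latin rectangles for $k$ up to a small constant multiple of $n$.
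\end{abstract}

\section{Introduction}

Frequency rectangles are the row-column designs in which treatments are orthogonal to both blocking factors; see Hedayat and Seiden (1970) for the square case. In graph theory they are the factorisations of $K_{m,n}$ into spanning semiregular subgraphs, and Latin rectangles are a special case.

Suppose $m\le n$ and $q=k+1\ge2$. Let $\lambda_0,\dots,\lambda_k$ be positive with sum one, and such that $s_c=n\lambda_c$ and $t_c=m\lambda_c$ are integers. Put $\theta=mn$ and $N_c=\theta\lambda_c$. Let $F$ be the number of $m\times n$ arrays in which each symbol $c$ occurs $s_c$ times in every row and $t_c$ times in every column, and let
\[
G=\binom{n}{s_0,\dots,s_k}^{m}\binom{m}{t_0,\dots,t_k}^{n}\Big/\binom{\theta}{N_0,\dots,N_k}.
\]
Hasheminezhad and McKay (2023, Conjecture 1.2) conjectured that
\begin{equation}\label{conj}
F\sim G\,(1-1/m)^{k(m-1)/2}\qquad\text{whenever }k=o(m).
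\end{equation}
In this paper we prove \eqref{conj}, with no restriction on $n/m$ or on the $\lambda_c$.

For two symbols, \eqref{conj} was obtained in various ranges by McKay and Wang (2003), Canfield and McKay (2005), Greenhill and McKay (2009) and Liebenau and Wormald (2023). Hasheminezhad and McKay (2023) proved the formula for bounded $m$, and in several ranges where all but one or two symbols are very rare. Their cases do not include, for example, three equally frequent symbols with $m=n$.

Latin rectangles, where $m=n$ and $\lambda_1=\dots=\lambda_k=1/n$, have been studied since Erd\H os and Kaplansky (1946). Godsil and McKay (1990) found their asymptotic number for $k=o(n^{6/7})$, and Li (2026) recently reached $k=o(n)$ by estimating permanents.

Our approach resembles the device of Xu, Reid and Kong (2023), who replace a crossed random effects likelihood by a row-only and a column-only likelihood and then correct by a variance term. Here the two one-way models give $G$. They also supply independent row and column effects, whose covariances give the correction $e^{-k/2}$. Sections 2 and 3 set up this representation, \S4 states the theorems, and \S5 applies them. All proofs are in the Supplementary Material below.

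\section{Row-column composite likelihood}

The number $F$ is a coefficient of $\prod_{i,j}\sum_cx_{ic}y_{jc}$. Cauchy's formula turns it into an integral with one vector variable for each row and one for each column. Shun and McCullagh (1995) noted that such counting integrals resemble crossed random effects likelihoods.

Let $X$ be uniform on the arrays with symbol totals $N_0,\dots,N_k$. Let $\mathcal R$ and $\mathcal C$ be the events that all rows, respectively all columns, have the required composition. The row-only and column-only models have likelihood ratios $L_R=1_{\mathcal R}/\pr(\mathcal R)$ and $L_C=1_{\mathcal C}/\pr(\mathcal C)$. Treating the two events as independent gives $G$, as in Good and Crook (1977), so $F/G=\E(L_RL_C)$.

The symmetric group $\mathfrak S_\theta$ permutes the cells. We say that an irreducible representation has \emph{level} $d$ if the first part of its partition is $\theta-d$, and write $Q_d$ for the orthogonal projection onto level $d$. Then
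\begin{equation}\label{levels}
F/G=\sum_{d\ge0}T_d,\qquad T_d=\E(L_R\,Q_dL_C).
\end{equation}
This is a Hoeffding decomposition for sampling without replacement (Diaconis, 1988; Bloznelis and G\"otze, 2001). Eberhard, Manners and Mrazovi\'c (2023) used a related decomposition to count transversals. The sum in \eqref{levels} is exponentially small in $k$ although $T_0=1$, so the low levels must be evaluated together.

\section{Crossed random effects representation}

Write $(s)_l=s(s-1)\cdots(s-l+1)$ and $x\cdot y=x^\T y$, without conjugation. The norm $\|\cdot\|_p$ is the $L^p$ norm, and $C$ is an absolute constant whose value may change. The first lemma realises two formal moment sequences, of the kind used in umbral calculus (Rota and Taylor, 1994), by bounded random variables.

\begin{lemma}\label{effects}
For each integer $s\ge1$ there are complex random variables $\alpha_s,\beta_s$ with
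\[
\E(1+\alpha_s)^l=(s)_l/s^l\quad(l\ge0),\qquad \E(1+\beta_s)^l=s^l/(s)_l\quad(0\le l\le s).
\]
Both have mean zero, modulus at most $C$, and $L^p$ norm at most $C(p/s)^{1/2}$ for $p\ge1$.
\end{lemma}

Using independent copies, define $u_i,v_j\in\C^q$ and $\Gamma=\operatorname{diag}(\gamma_0,\dots,\gamma_k)$ by
\begin{gather*}
u_{ic}=\lambda_c^{1/2}\{(1+\alpha^{(i,c)}_{s_c})(1+\beta^{(i)}_n)-1\},\qquad
v_{jc}=\lambda_c^{1/2}\{(1+\alpha'^{(j,c)}_{t_c})(1+\beta'^{(j)}_m)-1\},\\
\gamma_c=1+\beta''^{(c)}_{N_c}.
\end{gather*}
Let $u_\bullet,v_\bullet$ be the averages of the $u_i$ and of the $v_j$, and put $\tilde u_i=u_i-u_\bullet$, $\tilde v_j=v_j-v_\bullet$. Independently, let $\xi$ have density proportional to $(1-|\xi|^2)^\theta$ on the unit ball of $\C^q$. For a complex $q\times q$ matrix $g$ set
\begin{equation}\label{w}
w_{ij}=\frac{\tilde u_i\cdot g\Gamma\tilde v_j+\xi\cdot\tilde u_i-\overline\xi\cdot g\Gamma\tilde v_j}{1-|\xi|^2},\qquad
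\E\prod_{i,j}(1+w_{ij})=\sum_{d\ge0}\Psi_d(g),
\end{equation}
where $\Psi_d$ is homogeneous of degree $d$ in $g$. Let $e_r(\partial_g)$ be the sum of the principal $r\times r$ minors of the matrix $(\partial/\partial g_{cc'})$, with $e_0=1$.

\begin{proposition}\label{exact}
For $2d\le\theta$,
\[
T_d=\sum_{r,r'=0}^q(-\theta)^{-r-r'}a_{rr'}(d)\;e_r(\partial_g)e_{r'}(\partial_{g'})\Psi_d(gg')\Big|_{g=g'=I},
\]
where
\[
a_{rr'}(d)=\frac{(\theta)_d^2}{\theta^d(\theta+q)_d}\cdot\frac{\theta^{r+r'}}{(\theta-d+r)_r\,(\theta-d+r')_{r'}}.
\]
\end{proposition}

The main term is $r=r'=0$. The advantage of \eqref{w} is that $\sum w_{ij}=0$, while for $g=I$ the sum $\sum w_{ij}^2$ is concentrated near $k$. The product is then close to $e^{-k/2}$ with high probability, and its expectation involves no further cancellation.

\section{Theoretical Properties}

There is an absolute constant $c_0>0$ for which the following two theorems hold.

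\begin{theorem}\label{thm1}
If $m\le n$ and $2\le k+1\le c_0m$, then
\[
\big|e^{k/2}F/G-1\big|\le Ck/m .
\]
\end{theorem}

\begin{remark}
Since $(1-1/m)^{k(m-1)/2}=\exp\{-k/2+k/(4m)+O(k/m^2)\}$, Theorem \ref{thm1} proves \eqref{conj}.
\end{remark}

When $k$ is proportional to $m$, a further factor appears.

\begin{theorem}\label{thm2}
As $m\to\infty$, uniformly over $n\ge m$, $2\le k+1\le c_0m$ and all admissible $\lambda_0,\dots,\lambda_k$,
\[
F=G\exp\Big\{-\frac k2+\frac{k}{4m}+\frac{k}{4n}-\frac16\sum_{c=0}^k\frac1{N_c}+o(1)\Big\}.
\]
\end{theorem}

\begin{remark}
Every $N_c$ is at least $n$. Hence the formula in \eqref{conj} remains true for $k+1\le c_0m$ as long as $k=o(n)$.
\end{remark}

\section{Application}

Let $L_{k,n}$ be the number of $k\times n$ Latin rectangles. Theorem \ref{thm2} gives, uniformly for $k+1\le c_0n$,
\[
L_{k,n}=\frac{(n)_k^{2n}\,(n!)^k}{(n^2)_{kn}}\exp\Big\{-\frac k2+\frac{k}{3n}+o(1)\Big\}.
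\]
If $k/n\to x<c_0$, the ratio of $L_{k,n}$ to the right side of \eqref{conj} tends to $e^{x/12}$. Thus the condition $k=o(m)$ in \eqref{conj} cannot be relaxed in general. Hasheminezhad and McKay (2023) suggested from exact counts for $n=10,11$ that this ratio has a continuous limit, and plotted it against the line $1+x/12$. Our result identifies the limit for $x<c_0$.

As a second application, take a uniformly random semiregular bipartite graph of density $1-\lambda_0$. The mean number of ways to split it into semiregular factors of densities $\lambda_1,\dots,\lambda_k$ is a ratio of two values of $F$. Theorem \ref{thm1} evaluates this ratio for $k=o(m)$, which proves Conjecture 1.4 of the same paper.

\section{Discussion}

We have used a row-column splitting like that of Xu, Reid and Kong (2023), but not their variational lower bound, whose place is taken by the identity in Proposition \ref{exact}. The constant $c_0$ is small and we have not computed it. Its smallness is needed to discard the highest levels and to control exponential moments. Our results therefore say nothing about $k$ close to $m$, and in particular about Latin squares.

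\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Material}

Throughout, $q\le c_0m$, so $m\ge2/c_0$ is large. We write
\[
\delta=(q/m)^{1/2},\qquad S=\sum_c1/N_c\le q/n,\qquad \ell=(\lambda_c^{1/2})_c,\qquad \Pi=I-\ell\ell^\T .
\]
The operator, Hilbert--Schmidt and nuclear norms are $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_*$. The matrices $U$ and $V$ have rows $u_i^\T$ and $v_j^\T$. Standard sub-Gaussian estimates, including the Hanson--Wright inequality, are in Vershynin (2018).

\section{The random effects}

\begin{proof}[Proof of Lemma \ref{effects}]
Let $c_l$ be the required $l$th moment of $\alpha_s$ or $\beta_s$; for $\beta_s$ put $c_l=0$ when $l>s$. Then $c_0=1$ and $c_1=0$. The prescribed moments give the formal identities $\E\{s(x-1)f(x)+xf'(x)\}=0$ for $x=1+\alpha_s$, and $\E\{s(x-1)f(x)-x^2f'(x)\}=0$ for $x=1+\beta_s$, when $f$ is a polynomial of degree less than $s$. Taking $f=(x-1)^l$ gives, respectively,
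\[
sc_{l+1}=-l(c_l+c_{l-1}),\qquad (s-l)c_{l+1}=l(2c_l+c_{l-1}).
\]
By induction $|c_l|\le(25l/s)^{l/2}$ for $l\le s/2$. Also $|c_l|\le(1+e)^l$ for every $l$, because $(s)_l\ge(s/e)^l$ for $l\le s$. Hence $|c_l|^{1/l}\le C\min\{1,(l/s)^{1/2}\}$.

Choose $l\ge1$ with probability $2^{-l}$. Given $l$, choose an angle $\psi$ with density $\{1+\operatorname{sgn}(c_l)\cos l\psi\}/(2\pi)$, and take the value $(2^{l+1}|c_l|)^{1/l}e^{i\psi}$. For $j\ge1$, only $l=j$ contributes to the $j$th moment, and it contributes $c_j$. The stated bounds follow.
\end{proof}

For $u=u_i$, $p\ge1$, any vector $x$ and any matrix $M$,
\begin{equation}\label{quad}
\|x\cdot u\|_p\le C|x|(p/n)^{1/2},\qquad \|u^\T Mu-\E u^\T Mu\|_p\le Cp\|M\|_\HS/n .
\end{equation}
Indeed $u=(1+\beta_n)z+\beta_n\ell$, where $z$ has independent centred sub-Gaussian coordinates of scale $Cn^{-1/2}$. This gives the first bound. For the second, expand the quadratic form and apply the Hanson--Wright inequality to $z^\T Mz$. The term $\{(1+\beta_n)^2-1\}\E z^\T Mz$ is controlled by $|\E z^\T Mz|\le Cq^{1/2}\|M\|_\HS/n$ and $q\le n$. The other terms are bounded multiples of products of two sub-Gaussian variables. Since $q\le m$, the same bounds hold for $v_j$ with $m$ in place of $n$.

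The usual net argument, and the fact that $|\xi|^2$ is Beta$(q,\theta+1)$, give
\begin{equation}\label{norms}
\begin{gathered}
\big\|\,\|U\|\,\big\|_p\le C\Big(\frac{m+p}n\Big)^{1/2},\quad
\big\|\,\|V\|\,\big\|_p\le C\Big(\frac{n+p}m\Big)^{1/2},\quad
\big\||v_j|\big\|_p\le C\Big(\frac{q+p}m\Big)^{1/2},\\
\big\||u_\bullet|+|v_\bullet|+|\xi|\big\|_p\le C\Big(\frac{q+p}\theta\Big)^{1/2},\qquad
\big\|(1-|\xi|^2)^{-1}\big\|_p\le2\quad(p\le\theta/2).
\end{gathered}
\end{equation}

Let $i(a)$ and $j(a)$ be the row and column of a cell $a$. By Lemma \ref{effects}, for distinct cells $a_1,\dots,a_d$,
\begin{equation}\label{marg}
\pr\{X(a_l)=c_l\text{ for all }l\mid\mathcal R\}=\E\prod_l\lambda_{c_l}^{1/2}(\ell+u_{i(a_l)})_{c_l},
\end{equation}
and similarly for $\mathcal C$. Let $\phi_c$ be the $c$th coordinate vector divided by $\lambda_c^{1/2}$, minus $\ell$, so that $\phi_c\cdot\phi_{c'}=1_{c=c'}/\lambda_c-1$. By \eqref{marg}, $\E u^{\otimes l}$ is the mean tensor product of the vectors $\phi$ at $l$ distinct cells of a balanced row. These vectors sum to zero over the row. With $\Phi_l=\sum_c\lambda_c\phi_c^{\otimes l}$, inclusion--exclusion therefore gives
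\begin{equation}\label{mom}
\E u^{\otimes2}=-\frac{\Pi}{n-1},\qquad \E u^{\otimes3}=\frac{2\Phi_3}{(n-1)_2},\qquad \E u^{\otimes4}=\frac{n\mathcal N-6\Phi_4}{(n-1)_3},
\end{equation}
where $\mathcal N$ is the fourth moment tensor of $N(0,\Pi)$. The same holds for $v_j$ with $m$ in place of $n$. Directly,
\begin{equation}\label{tensors}
\|\Phi_3\|_\HS^2=\theta S-3q+2,\qquad\|\Phi_4\|_\HS^2\le1+qm^2,\qquad\|\mathcal N\|_\HS^2=3k^2+6k .
\end{equation}

Finally we use a moment form of Bernstein's inequality, which follows from Lata\l a (1997) by symmetrisation. If $Y_1,\dots,Y_N$ are independent, identically distributed and centred, and $2\le p\le N$, then
\begin{equation}\label{bern}
\|Y_1+\dots+Y_N\|_p\le C(Np)^{1/2}\max_{2\le r\le p}\|Y_1\|_r/r .
\end{equation}

\section{Proof of Proposition \ref{exact}}

\paragraph{Representation theory.}
Let $\Omega_d$ be the set of ordered $d$-tuples of distinct cells, and let $P$ be the projection of $\C^{\Omega_d}$ onto level $d$. Write $\mathcal S^\nu$ for the irreducible representation with partition $\nu$, and $f^\nu$ for its dimension. By the rules of Young and Pieri:
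\begin{itemize}
\item $\C^{\Omega_l}$ has only levels at most $l$. For $\nu\vdash d$ and $d\le l\le\theta-d$, it contains $\mathcal S^{(\theta-d,\nu)}$ with multiplicity $\binom ldf^\nu$.
\item As a representation of $\mathfrak S_\theta\times\mathfrak S_d$, the range of $P$ is $\bigoplus_{\nu\vdash d}\mathcal S^{(\theta-d,\nu)}\otimes\mathcal S^\nu$.
\end{itemize}
The kernel of $P$ is spanned by the functions that do not depend on some coordinate. Such functions have level below $d$. Conversely, the lower levels are spanned by images of equivariant maps from $\C^{\Omega_{d-1}}$. The image of the point mass at $a'$ is a polynomial in the indicators of $a_l=a'_j$, and each nonzero monomial involves at most $d-1$ coordinates of $a$.

Frobenius's dimension formula gives
\[
f^{(\theta-d,\nu)}=\binom\theta df^\nu b(\nu),\qquad b(\nu)=\prod_{i\ge1}\frac{\theta-d+i-\nu_i}{\theta-d+i}\in(0,1].
\]
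Let $b$ be the central element of $\C[\mathfrak S_d]$ acting as $b(\nu)$ on $\mathcal S^\nu$. Let $\Sigma_r^+$ be the sum, over all $r$-subsets of $\{1,\dots,d\}$, of all permutations of that subset, and let $\Sigma_r^-$ be the same sum with signs. By Okounkov and Olshanski (1998, Theorems 8.1 and 12.1), these act on $\mathcal S^\nu$ as the shifted symmetric functions $h_r^*(\nu)$ and $e_r^*(\nu)$, which satisfy
\[
\sum_r\frac{h_r^*(\nu)}{(z)_r}=\prod_i\frac{z+i}{z+i-\nu_i},\qquad
\sum_r\frac{e_r^*(\nu)}{(z)_r}=\prod_i\frac{z-i+1+\nu_i}{z-i+1}.
\]
Taking $z=\theta-d$ and $z=-(\theta-d+1)$, respectively,
\begin{equation}\label{OO}
b^{-1}=\sum_r\frac{\Sigma_r^+}{(\theta-d)_r},\qquad b=\sum_r\frac{(-1)^r\,\Sigma_r^-}{(\theta-d+r)_r}.
\end{equation}

\paragraph{A trace formula.}
Give symbol $c$ a set of $N_c$ labels, and distribute them uniformly over the cells with that symbol. The two one-way models become laws on bijections from cells to labels, with densities $L_R,L_C$. Let $M_R,M_C$ be the expected matrices of these bijections acting on $d$-tuples, and put $H=M_R^\T M_C$. In Plancherel's formula $\mathcal S^{(\theta-d,\nu)}$ has weight $f^{(\theta-d,\nu)}$, whereas it occurs $f^\nu$ times in $\C^{\Omega_d}$. Hence
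\begin{equation}\label{trace}
T_d=\binom\theta d\tr(bPH).
\end{equation}
A tuple of symbols in which $c$ appears $d_c$ times has $\prod_c(N_c)_{d_c}$ equally likely labellings. It has probability zero if some $d_c>N_c$. So \eqref{marg} and the definition of $\Gamma$ give
\begin{equation}\label{H}
H(a,a')=\theta^{-d}\,\E\prod_{l=1}^d(\ell+u_{i(a_l)})\cdot\Gamma(\ell+v_{j(a'_l)}).
\end{equation}
By the description of $\ker P$, the matrix $PHP$ is unchanged if in \eqref{H} we replace $\ell+u_i,\ell+v_j$ by $u_i,v_j$, or by $\tilde u_i,\tilde v_j$.

\paragraph{An integral for $P$.}
For vectors $x_a,y_a\in\C^q$ indexed by cells, let $K(a,a')=\prod_lx_{a_l}\cdot y_{a'_l}$ on $\Omega_d\times\Omega_d$. Let $\mathcal I(x,y)$ be the average, over $\zeta$ uniform in the unit ball of $\C^q$, of $\prod_a\{1+(x_a-\overline\zeta)\cdot(y_a+\zeta)\}$. We claim that its part of bidegree $(d,d)$ is
\begin{equation}\label{proj}
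\mathcal I_{d,d}(x,y)=\binom{\theta-d+q}{q}^{-1}\frac{\tr(b^{-1}PK)}{d!}.
\end{equation}
This is an integral form of an extremal projector (Asherova, Smirnov and Tolstoi, 1971), and we prove it directly.

We have $\mathcal I=\{\bigotimes_a(1,x_a)\}\cdot\mathcal A\bigotimes_a(1,y_a)$, where $\mathcal A$ is the average of $A_\zeta^{\otimes\theta}$ and, with $\rho=1-|\zeta|^2$,
\[
A_\zeta=\begin{pmatrix}\rho&-\zeta^*\\ \zeta&I\end{pmatrix}
=\begin{pmatrix}1&0\\ \zeta/\rho&I\end{pmatrix}
\begin{pmatrix}\rho&0\\0&I+\zeta\zeta^*/\rho\end{pmatrix}
\begin{pmatrix}1&-\zeta^*/\rho\\0&I\end{pmatrix}.
\]
Let $\mathcal W_d\subset(\C\oplus\C^q)^{\otimes\theta}$ be spanned by the tensors with exactly $d$ factors in $\C^q$. It is naturally the $\mathfrak S_d$-invariant part of $\C^{\Omega_d}\otimes(\C^q)^{\otimes d}$. Let $J_c$ be the sum, over factors, of the map sending the $c$th basis vector of $\C^q$ to $(1,0)$ and the other basis vectors to zero. On $\mathcal W_d$, $P$ is the projection onto $\bigcap_c\ker J_c$. Averaging over the phase of $\zeta$ shows that $\mathcal A$ preserves $\mathcal W_d$.

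Applying $\sum_a\partial/\partial x_{ac}$ to $\mathcal I$ replaces $\mathcal A$ by $J_c\mathcal A$. On the integrand it acts as $-\partial/\partial\overline\zeta_c$, so the result is an integral over $|\zeta|=1$. There none of the $\theta$ factors has a constant term, so every monomial in $(x,y)$ has total degree at least $\theta>2d-1$. Hence $J_c\mathcal A=0$ on $\mathcal W_d$. The same argument in $y$ shows that $\mathcal A=P\mathcal AP$ on $\mathcal W_d$.

The tensor powers of the two triangular factors are exponentials of combinations of the $J_c^*$ and of the $J_c$, so they drop out between the projections. On $\mathcal W_d$ it follows that $\mathcal A$ is $P$ times the average of $\rho^{\theta-d}(I+\zeta\zeta^*/\rho)^{\otimes d}$. A beta integral shows that the average of $\rho^{\theta-d-r}(\zeta\zeta^*)^{\otimes r}$ is
\[
\binom{\theta-d+q}q^{-1}\frac1{(\theta-d)_r}\sum_{\sigma\in\mathfrak S_r}\sigma .
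\]
On invariant tensors, $\Sigma_r^\pm$ acts in the same way on symbol positions as on cell positions. Now \eqref{proj} follows from \eqref{OO}.

\paragraph{Conclusion.}
Take $x_a=\tilde u_{i(a)}$ and $y_a=g\Gamma\tilde v_{j(a)}$. Each factor in $\mathcal I$ is $\rho(1+w_{ij})$ with $\xi=\zeta$, and the average of $\rho^\theta$ is $\binom{\theta+q}q^{-1}$. Therefore
\[
\E\tr(b^{-1}PK)/d!=\Psi_d(g)\,(\theta)_d/(\theta+q)_d .
\]
To reach \eqref{trace} we must insert $b^2$. Differentiation gives $e_r(\partial_g)g^{\otimes d}|_{g=I}=\Sigma_r^-$ on $(\C^q)^{\otimes d}$, where $\Sigma_r^-$ vanishes for $r>q$. The second formula in \eqref{OO}, used twice, completes the proof. \qed

\section{Discarding the higher levels}

Let $P_R$ and $P_C$ average over the permutations of cells within rows and within columns, respectively. Their product describes the lattice shuffle studied by H\aa stad (2006).

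\begin{lemma}\label{middle}
If $q\le d\le\theta/16$, then $|T_d|\le\{C(q/d+1/m+d/\theta)\}^{d/4}$.
\end{lemma}

\begin{proof}
We have $H=P_RHP_C$, and $b$ and $P$ commute with $P_R$ and $P_C$. By \eqref{trace},
\begin{equation}\label{CS}
|T_d|\le\binom\theta d\|PP_RP_C\|_\HS\,\|PHP\|_\HS .
\end{equation}

For the first norm let $l=\lceil(\theta d)^{1/2}\rceil$. The trace of $P_RP_C$ is nonnegative on every irreducible representation. A row permutation composed with a column permutation fixes a cell only if both fix it. The multiplicities in \S S2 thus give
\[
\binom ld\|PP_RP_C\|_\HS^2\le\tr_{\Omega_l}(P_RP_C)\le\E\Big\{\prod_i\frac{n^{l_i}}{(n)_{l_i}}\prod_j\frac{m^{l'_j}}{(m)_{l'_j}}\Big\},
\]
where $l_i,l'_j$ are the row and column counts of a uniform set of $l$ cells. The quantity in braces increases with the set. At the cost of a factor two, we may therefore select cells independently with probability $\pi=2l/\theta$.

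Let $y=(1+\beta)(1+\beta')$, with $\beta,\beta'$ independent copies of $\beta_n$. Since $\E y=1$,
\[
\E\{n^{l_i}/(n)_{l_i}\}^2=\E\{1+\pi(y-1)\}^n\le1+\sum_{j\ge2}\{C\pi(n/j)^{1/2}\}^j\le e^{Cn\pi^2}.
\]
The same applies to columns, so the Cauchy--Schwarz inequality bounds the trace by $2e^{C\theta\pi^2}\le e^{Cd}$. As $\binom ld\ge(\theta/d)^{d/2}$, we obtain
\begin{equation}\label{shuffle}
\|PP_RP_C\|_\HS^2\le(Cd/\theta)^{d/2}.
\end{equation}

For the second norm use $u_i,v_j$ in \eqref{H}, drop the projections, and extend the sum of squares to all tuples of cells. With primes denoting complex conjugates of independent copies,
\[
\|PHP\|_\HS^2\le\theta^{-d}\,\E Y^d,\qquad Y=\tr(U\Gamma V^\T V'\Gamma'U'^\T).
\]
The variable $Y$ is linear in each of the independent matrices $U,V,U',V'$. Their rows are independent, centred and sub-Gaussian. Conditioning on all but one matrix at a time, we may replace $n^{1/2}U$, $n^{1/2}U'$, $m^{1/2}V$ and $m^{1/2}V'$ by real standard Gaussian matrices $Z_1,Z_1',Z_2,Z_2'$. This costs a constant factor in $\|Y\|_d$.

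Put $M=Z_2^\T Z_2'$. Given $M,\Gamma,\Gamma'$, the Hanson--Wright inequality bounds the $L^d$ norm of $\theta Y$ by $C\{(md)^{1/2}\|M\|_\HS+d\|M\|\}$. Further, $M$ is distributed as $(Z_2^\T Z_2)^{1/2}$ times an independent $q\times q$ standard Gaussian matrix. Since $q\le d$,
\[
\|Y\|_d\le C\theta^{-1}(n^{1/2}+d^{1/2})\{(md)^{1/2}(q+d^{1/2})+d^{3/2}\}.
\]
Combining this with \eqref{CS} and \eqref{shuffle},
\[
|T_d|^{2/d}\le C\theta^{1/2}d^{-3/2}\|Y\|_d\le C\{1+(d/n)^{1/2}\}(q/d+d^{-1/2}+m^{-1/2}).
\]
Because $q\le\min(d,n)$, the right side is at most $C(q/d+1/m+d/\theta)^{1/2}$.
\end{proof}

\begin{lemma}\label{high}
Given $\varepsilon\in(0,1)$, if $c_0$ is small enough then $|\sum_{d>\varepsilon\theta}T_d|\le e^{-\varepsilon\theta/20}$.
\end{lemma}

\begin{proof}
Regard functions of arrays as vectors in $(\C^q)^{\otimes\theta}$, and put $Q=\sum_{d>\varepsilon\theta}Q_d$. The three numbers
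\[
D_R=\binom{n+q-1}{q-1}^m,\qquad D_C=\binom{m+q-1}{q-1}^n,\qquad D_0=\binom{\theta+q^2-1}{\theta}
\]
are at most $e^{\eta\theta}$, where $\eta\to0$ as $c_0\to0$. By convexity of $\log s!$, the balanced list of row compositions is the most probable of at most $D_R$ lists. Hence $\E L_R^2\le D_R$, and likewise $\E L_C^2\le D_C$. The sum is therefore at most $(D_RD_C)^{1/2}\|P_RQP_C\|$ in modulus.

By the standard integral for the symmetric projection (Harrow, 2013), $P_R$ is $D_R$ times an average of $xx^*$ over tensors $x=\bigotimes_ax_{i(a)}$ with unit vectors $x_i$. Similarly $P_C$ is $D_C$ times an average of $yy^*$ with $y=\bigotimes_ay_{j(a)}$. It remains to bound $|x^*Qy|$. Let $\omega$ be the largest eigenvalue of $m^{-1}\sum_ix_ix_i^*$.

Suppose $\omega\le1-\varepsilon/2$. By Schur--Weyl duality $Q=\int\psi(g)g^{\otimes\theta}dg$ over the unitary group of $\C^q$. Here $\psi$ is a sum of dimensions times conjugate characters of polynomial representations of degree $\theta$. The squared dimensions of these representations sum to $D_0$, so $|\psi|\le D_0$. The inequality of arithmetic and geometric means gives $\prod_{i,j}|x_i^*gy_j|^2\le\omega^\theta$. Thus $|x^*Qy|\le D_0e^{-\varepsilon\theta/4}$.

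Otherwise, expand $x$ in a product basis built from an orthonormal basis of $\C^q$ containing a top eigenvector $e$. Under the squared moduli of the coefficients, the number of factors other than $e$ is a sum of independent Bernoulli variables with mean below $\varepsilon\theta/2$. By Young's rule, $Q$ annihilates the basis tensors with at most $\varepsilon\theta$ such factors. Chernoff's bound gives $|Qx|^2\le e^{-\varepsilon\theta/6}$. The lemma follows when $\eta$ is small.
\end{proof}

Fix a small $\varepsilon$, then a large constant $K_0$, and finally a small $c_0$. Put $D=\lceil K_0(q+\log m)\rceil$. By the choice of $c_0$, the ratio $D/m$ is as small as we please. Lemma \ref{middle} gives $|T_d|\le2^{-d}$ for $D<d\le\varepsilon\theta$, so
\begin{equation}\label{trunc}
F/G=\sum_{d\le D}T_d+O(e^{-k}/m).
\end{equation}

\section{The crossed product}

Put $\Psi=\sum_{d\le D}\Psi_d$.

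\begin{lemma}\label{main}
If $\|g\|\le4$, then $|\Psi(g)|\le C\exp(-k/2+C\|g-I\|_*)$. Moreover, $\Psi(I)=e^{-k/2}\{1+O(\delta^2)\}$.
\end{lemma}

\begin{proof}
Let $h=g\Gamma/(1-|\xi|^2)$ and $W=UhV^\T$. Let $\widetilde W$ be $W$ with its row and column means removed. Then $w=\widetilde W+B$, where $B$ is \emph{additive}: a function of $i$ plus a function of $j$. The arrays $W-\widetilde W$ and $\Delta=w-W$ are also additive. Every additive array is orthogonal to $\widetilde W$, with or without conjugation, and both $\widetilde W$ and $B$ sum to zero. We have
\begin{equation}\label{sizes}
\begin{gathered}
\|\widetilde W\|\le\|U\|\,\|h\|\,\|V\|,\qquad \operatorname{rank}\widetilde W\le q,\\
\|W-\widetilde W\|_\HS\le\|h\|\,(n^{1/2}\|U\|\,|v_\bullet|+m^{1/2}\|V\|\,|u_\bullet|),\\
\|B\|_\HS\le C(n^{1/2}\|U\|+m^{1/2}\|V\|)\,|\xi|/(1-|\xi|^2).
\end{gathered}
\end{equation}
The matrix $h$ is independent of $U,V$. By \eqref{norms}, $\|h\|$ has bounded $L^p$ norm for all the orders $p$ used below, so we suppress its powers.

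\emph{Removing the truncation.} Define
\[
\Lambda(z)=\prod_{i,j}(1+z^2\widetilde W_{ij}+zB_{ij}).
\]
Averaging over the phase of $\xi$ removes the terms of unequal degree in $u$ and $v$. Hence $\Psi(g)=\E\sum_{r\le2D}[z^r]\Lambda(z)$. From $|1+x|\le\exp(\operatorname{Re}x+|x|^2/2)$,
\begin{equation}\label{stable}
|\Lambda(z)|\le\exp\{(|z|^4\|\widetilde W\|_\HS^2+|z|^2\|B\|_\HS^2)/2\}.
\end{equation}
For a suitable absolute constant $K_1$, the event
\[
\mathcal G=\{\|U\|^2\le K_1m/n,\ \|V\|^2\le K_1n/m,\ |\xi|^2\le K_1/n\}
\]
fails with probability at most $e^{-m}$, by \eqref{norms} with $p=m$. On $\mathcal G$ we have $\max|w_{ij}|\le C$ and $\|w\|_\HS^2\le Cq$. Cauchy's estimate on $|z|=2$ shows that the truncated sum there is $\Lambda(1)+O(e^{Cq}4^{-D})$.

For the complement, apply Cauchy's estimate at $|z|^{-2}=R$, where $R=1+\|\widetilde W\|_\HS/D^{1/2}+\|B\|_\HS^2/D$. This bounds each coefficient with $r\le2D$ by $(eR)^D$. By \eqref{norms} and \eqref{sizes}, $\|R\|_{2D}\le C$. The complement of $\mathcal G$ therefore contributes at most $C^De^{-m/2}$. By the choices of $K_0$ and $c_0$,
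\begin{equation}\label{untrunc}
\Psi(g)=\E\{1_{\mathcal G}\Lambda(1)\}+O(e^{-k}/m).
\end{equation}

\emph{The second power sum.} Write $\mathsf p_r(w)=\sum_{i,j}w_{ij}^r$, and let $2\le p\le q$. By \eqref{norms} and \eqref{sizes}, the Hilbert--Schmidt norms of $W-\widetilde W$, $B$ and $\Delta$ are $O(\delta)$ in $L^{4q}$. Orthogonality gives
\begin{equation}\label{p2}
\mathsf p_2(w)=\mathsf p_2(W)-\mathsf p_2(W-\widetilde W)+\mathsf p_2(B),
\end{equation}
and the last two terms are $O(\delta^2)$ in $L^p$.

Now $\mathsf p_2(W)=\sum_iu_i^\T(hV^\T Vh^\T)u_i$. Given $h$ and $V$, its mean is $-m(n-1)^{-1}\sum_jv_j^\T h^\T\Pi hv_j$. Apply \eqref{quad} and \eqref{bern} to each of these sums, using $\|V^\T V\|_\HS\le q^{1/2}\|V\|^2$. This gives
\[
\|\mathsf p_2(W)-\theta\tau\|_p\le Cp^{1/2}\delta,\qquad
\tau=\E(W_{11}^2\mid h)=\frac{\tr(h^\T\Pi h\Pi)}{(m-1)(n-1)}.
\]
In $L^p$, $\theta\tau=\tr(\Gamma\Pi\Gamma\Pi)+\rho_g+O(\delta^2)$, where $\rho_g=\tr\{\Gamma(g^\T\Pi g-\Pi)\Gamma\Pi\}$ satisfies $|\rho_g|\le C\|g-I\|_*$ surely. Finally,
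\begin{equation}\label{gam}
\tr(\Gamma\Pi\Gamma\Pi)=\sum_c(1-2\lambda_c)\gamma_c^2+\Big(\sum_c\lambda_c\gamma_c\Big)^2 .
\end{equation}
By Lemma \ref{effects}, this has mean $k+O(S)$ and sub-Gaussian fluctuations of scale $CS^{1/2}$. Altogether,
\[
\mathsf p_2(w)=k+\rho_g+Z,\qquad \|Z\|_p\le Cp^{1/2}\delta,\qquad|\E Z|\le C\delta^2 .
\]

\emph{Higher power sums.} Split the cells into $n$ cyclic diagonals, each with $m$ cells in distinct rows and columns. Given $h$, the entries of $W$ on a diagonal are independent. By \eqref{quad} and \eqref{norms}, $\|W_{ij}\|_r\le C(rq/\theta)^{1/2}$ for $r\le4q$. Applying \eqref{bern} on each diagonal and adding,
\begin{align}
\|\mathsf p_3(W)-\theta\E(W_{11}^3\mid h)\|_p&\le Cnm^{1/2}p\,(q/\theta)^{3/2}\le Cp\delta^3,\nonumber\\
\Big\|\sum|W_{ij}|^4-\theta\E(|W_{11}|^4\mid h)\Big\|_p&\le Cp\,(p/m)^{1/2}q^2/\theta .\label{p4}
\end{align}
By \eqref{mom} and \eqref{tensors}, $\theta\E(W_{11}^3\mid h)=O(S)$, and also $\theta\E(|W_{11}|^4\mid h)=O(q^2/\theta)$. To pass from $W$ to $w$, note that
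\[
|\mathsf p_3(w)-\mathsf p_3(W)|\le C\Big(\sum|W_{ij}|^4+\|\Delta\|_\HS^2+\|\Delta\|_\HS^3\Big),\qquad
\sum|w_{ij}|^4\le8\sum|W_{ij}|^4+8\|\Delta\|_\HS^4 .
\]
Hence $\mathsf p_3(w)$ and $\sum|w_{ij}|^4$ have $L^p$ norm at most $Cp\delta^2$.

\emph{Taking the expectation.} There is a constant $C_1$ with $|(1+x)e^{-x+x^2/2-x^3/3}-1|\le e^{C_1|x|^4}-1$ for all $x\in\C$. Put $Y_1=|\mathsf p_3(w)|+C_1\sum|w_{ij}|^4$ and $Y=|Z|+Y_1$. Then
\begin{equation}\label{expo}
|e^{(k+\rho_g)/2}\Lambda(1)|\le e^Y,\qquad
|e^{(k+\rho_g)/2}\Lambda(1)-1+Z/2|\le Y_1+e^Y-1-Y .
\end{equation}
We have $\|Y\|_p\le Cp\delta$ for $2\le p\le q$. On $\mathcal G$ we have $Y\le Cq$, so $\E(1_{\mathcal G}Y^p)\le(Cq)^p\delta^q$ for $p>q$. For small $c_0$ it follows that
\begin{equation}\label{UI}
\E\{1_{\mathcal G}(e^{2Y}-1-2Y)\}\le\sum_{p=2}^q(C\delta)^p+e^{Cq}\delta^q\le C\delta^2 .
\end{equation}
Also $\E(1_{\mathcal G}Z)=O(\delta^2)$ and $\rho_I=0$. Both assertions follow from \eqref{untrunc}, \eqref{expo} and \eqref{UI}.
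\end{proof}

\section{Proof of Theorem \ref{thm1}}

For $\|g\|\le2$ let $M_j(g)=\sum_{d\le D}d^j\Psi_d(g)$. This is the $j$th derivative of $\Psi(e^yg)$ at $y=0$. We claim that
\begin{equation}\label{Mj}
|M_j(g)|\le C(CD)^j\exp(-k/2+C\|g-I\|_*)\qquad(j\ge0).
\end{equation}
For $j=0$ this is Lemma \ref{main}. For $1\le j\le D$, use that lemma and Cauchy's estimate on $|y|=j/(2D)$, noting that $\|e^yg-g\|_*\le Cq|y|$. For $j>D$, use $|\Psi_d(g)|\le\max_{|z|=1}|\Psi(zg)|\le e^{Cq}$.

Extend $a_{rr'}(z)$ to complex $|z|\le\theta^{1/2}$ by means of the gamma function. Since $r,r'\le q\le\theta^{1/2}$, Stirling's formula gives, on this disc,
\begin{equation}\label{a}
\log a_{00}(z)=-\frac{z^2+2qz}{2\theta}+O(\theta^{-1/2}),\qquad|a_{rr'}(z)|\le C .
\end{equation}
Thus the $j$th Taylor coefficient of each $a_{rr'}$ is at most $C\theta^{-j/2}$ in modulus. Write $a_{00}(z)=\sum_ja_jz^j$. Then $a_0=1$, and the usual estimate for the digamma function gives $a_1=O(q/\theta)$. We may assume that $CD\theta^{-1/2}\le1/2$, so \eqref{Mj} implies
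\[
\Big|\sum_{d\le D}a_{rr'}(d)\Psi_d(g)\Big|\le C\exp(-k/2+C\|g-I\|_*).
\]

The operator $e_r(\partial_g)$ is a signed sum of $(q)_r$ monomials. Each differentiates once in $r$ entries lying in distinct rows and columns. If those entries of $g$ and $g'$ are moved from their values at $I$ by at most $1/3$, then $\|gg'\|\le2$ and $\|gg'-I\|_*\le r+r'$. By Cauchy's estimate, the $(r,r')$ term in Proposition \ref{exact}, summed over $d\le D$, is at most $C(Cq/\theta)^{r+r'}e^{-k/2}$ in modulus. With \eqref{trunc}, this gives
\begin{equation}\label{final}
F/G=\sum_{j\ge0}a_jM_j(I)+O(e^{-k/2}/m).
\end{equation}
The term $j=0$ is $\Psi(I)=e^{-k/2}\{1+O(q/m)\}$. The remaining terms sum to $e^{-k/2}O(D^2/\theta)$, and $D^2/\theta=O(q/m)$. Since $q\le2k$, the theorem follows. \qed

\section{Proof of Theorem \ref{thm2}}

By Theorem \ref{thm1}, it suffices to consider sequences with $k\to\infty$. Put $\kappa=k^2/\theta$. Fix $y\in\C$ and use the notation of \S S4 with $g=e^{y/k}I$. Then $\|\Gamma-I\|$ and $\|h-I\|$ are $o_p(1)$.

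Since $\theta\E|W_{11}|^6\le Cq^3/\theta^2$, we have $\max|W_{ij}|=o_p(1)$. Since $\Delta$ is additive, $\max|\Delta_{ij}|\le(2/m)^{1/2}\|\Delta\|_\HS=o_p(1)$. Both $\sum|W_{ij}|^4$ and $\|\Delta\|_\HS$ are $O_p(1)$. Expanding the logarithm of each factor therefore gives
\begin{equation}\label{log}
\Lambda(1)=\exp\Big\{-\frac{\mathsf p_2(w)}2+\frac{\mathsf p_3(W)}3-\frac{\mathsf p_4(W)}4+\sum W_{ij}^2\Delta_{ij}+o_p(1)\Big\}.
\end{equation}

\paragraph{The last three sums.}
Applying \eqref{quad} first to one set of effects and then to the other, the row sums of $W_{ij}^2-\tau$ have mean square $O(q/m^2)$, and the column sums have mean square $O(q/n^2)$. The projection of this array onto the additive arrays thus has mean squared norm $O(q/\theta)$. Its inner product with $\Delta$ is $o_p(1)$. Further,
\[
\tau\sum\Delta_{ij}=-\theta\tau\,u_\bullet\cdot hv_\bullet=O_p(q^{3/2}/\theta).
\]
Hence $\sum W_{ij}^2\Delta_{ij}=o_p(1)$.

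Condition on $h$, with $\|h\|\le2$. By \eqref{mom}, $\E(W_{11}^3\mid u_1)=2\sum_c\lambda_c(u_1\cdot h\phi_c)^3/(m-1)_2$. As $|\phi_c|^2\le1/\lambda_c\le m$, its $L^2$ norm is at most $Cq\theta^{-3/2}$. The same bound holds for $\E(W_{11}^3\mid v_1)$. Entries in different rows and columns are independent, so the variance of $\mathsf p_3(W)$ is at most $C(q^3+nq^2)/\theta^2=o(1)$. The variance of $\mathsf p_4(W)$ is $o(1)$ by the argument for \eqref{p4} with $p=2$. The means follow from \eqref{mom} and \eqref{tensors}, giving
\begin{equation}\label{p34}
\mathsf p_3(W)=4S+o_p(1),\qquad \mathsf p_4(W)=3\kappa+o_p(1).
\end{equation}

\paragraph{The quadratic sum.}
We have
\[
\mathsf p_2(W-\widetilde W)=n\sum_i(u_i\cdot hv_\bullet)^2+m\sum_j(u_\bullet\cdot hv_j)^2-\theta(u_\bullet\cdot hv_\bullet)^2 .
\]
The last term is $O_p(q/\theta)$. Conditioning on $(h,V)$ and on $(h,U)$, respectively, shows that the first two are $-m\,v_\bullet^\T\Pi v_\bullet+o_p(1)$ and $-n\,u_\bullet^\T\Pi u_\bullet+o_p(1)$. These two quadratic forms have means $-\{1+O(1/m)\}k/\theta$ and variances $O(q/\theta^2)$. Therefore $\mathsf p_2(W-\widetilde W)=k/n+k/m+o_p(1)$. The same computation gives $\mathsf p_2(B)=o_p(1)$, because $\xi^\T\Pi\xi$ has mean zero and variance $O(q/\theta^2)$.

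Define $A_R=-(n-1)U^\T U/m$ and $A_C=-(m-1)V^\T V/n$, both with mean $\Pi$. Put $Z_0=\tr(A_R\Gamma A_C\Gamma)-k$, which is $O_p(1)$ by \S S4. Then
\[
\mathsf p_2(W)=\frac{\theta e^{2y/k}(k+Z_0)}{(m-1)(n-1)(1-|\xi|^2)^2},\qquad|\xi|^2=\frac{q+O_p(q^{1/2})}{\theta}.
\]
Substituting in \eqref{p2} gives $\mathsf p_2(w)=k+Z_0+2y+2\kappa+o_p(1)$. With \eqref{log} and \eqref{p34},
\begin{equation}\label{Lam}
e^{k/2}\Lambda(1)=\exp\{-Z_0/2-y+4S/3-7\kappa/4+o_p(1)\}.
\end{equation}

\paragraph{The exponential moment of $Z_0$.}
Let $M$ be a fixed complex symmetric matrix with $\|M\|\le C$. By \eqref{quad}, $\tr\{(A_R-\Pi)M\}$ is a sum of $m$ independent centred sub-exponential variables of scale $O(q^{1/2}/m)$. Expand the moment generating function of each to second order, using \eqref{mom}. Uniformly in $M$,
\begin{equation}\label{mgf}
\E e^{-\tr(A_RM)/2}=\exp\{-\tr(\Pi M)/2+\sigma_m(M)/8+o(1)\},
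\end{equation}
where
\[
\sigma_m(M)=\frac{2\tr(\Pi M\Pi M)}m+\frac{4(\tr\Pi M)^2}\theta-\frac6\theta\sum_c\lambda_c(\phi_c^\T M\phi_c)^2=O(1).
\]
The same formula holds for $A_C$, with the first denominator changed to $n$; call that quantity $\sigma_n(M)$.

We integrate successively over $U$, $V$ and $\Gamma$, on the event $\mathcal G_V=\{\|V\|^2\le K_1n/m\}$. The sub-exponential bounds and \eqref{gam} show that $1_{\mathcal G_V}e^{-Z_0/2}$ and the intermediate exponentials, normalised by $e^{k/2}$, are bounded in $L^2$. Bounded $o_p(1)$ terms in the exponents may therefore be dropped, as may $1_{\mathcal G_V}$ after the first integration.

For the first integration $M=\Gamma A_C\Gamma$. Write $\Pi A_C\Pi=\Pi+n^{-1}\sum_jR_j$, with $R_j=-(m-1)\Pi v_jv_j^\T\Pi-\Pi$. By \eqref{quad}, \eqref{norms} and \eqref{mom},
\[
\E\tr R_1^2=k^2+O(q),\quad\E|\tr R_1^2|^2\le Cq^4,\quad\E|\tr R_1R_2|^2\le Cq^2,\quad\E|\tr R_1|^2\le Cq .
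\]
Together with $\|\Gamma-I\|=o_p(1)$, these give $\tr\Pi M=k+o_p(q)$ and $\tr(\Pi M\Pi M)=k+k^2/n+o_p(q)$. Also $\phi_c^\T A_C\phi_c$ has mean $|\phi_c|^2$ and variance $O(|\phi_c|^4/n)$, while $\sum_c\lambda_c|\phi_c|^4=\theta S-2q+1$. Consequently
\[
\sigma_m(\Gamma A_C\Gamma)=2k/m+6\kappa-6S+o_p(1).
\]
For the second integration $M=\Gamma\Pi\Gamma$, and
\[
\sigma_n(\Gamma\Pi\Gamma)=2k/n+4\kappa-6S+o_p(1).
\]
For the third, \eqref{gam} gives $\tr(\Gamma\Pi\Gamma\Pi)-k=\sum_c(\gamma_c^2-1)+o_p(1)$, with a bounded remainder. By Lemma \ref{effects},
\[
\E e^{-(\gamma_c^2-1)/2}=1-\frac1{2N_c}+\frac4{8N_c}+O(N_c^{-3/2})=1+O(n^{-3/2}),
\]
so the product over $c$ tends to one. We conclude that
\[
\E(1_{\mathcal G_V}e^{-Z_0/2})=\exp\Big\{\frac k{4m}+\frac k{4n}+\frac{5\kappa}4-\frac{3S}2+o(1)\Big\}.
\]

\paragraph{Conclusion.}
By \eqref{expo} and \eqref{UI}, $e^{k/2}1_{\mathcal G}\Lambda(1)$ is also bounded in $L^2$. We may therefore take expectations in \eqref{Lam}, and \eqref{untrunc} gives
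\[
\Psi(e^{y/k}I)=\exp\Big\{-\frac k2-y+\frac k{4m}+\frac k{4n}-\frac S6-\frac\kappa2+o(1)\Big\}.
\]
The analytic functions $y\mapsto\Psi(e^{y/k}I)/\Psi(I)$ are locally uniformly bounded, by Lemma \ref{main}, and converge pointwise to $e^{-y}$. By Vitali's theorem, $M_j(I)=k^j\{(-1)^j+o(1)\}\Psi(I)$ for each fixed $j$.

Both $|a_jM_j(I)/\Psi(I)|$ and $|a_j|k^j$ are at most $C2^{-j}$. Dominated convergence in \eqref{final} thus gives $F/G=\Psi(I)\{a_{00}(-k)+o(1)\}$. By \eqref{a}, $a_{00}(-k)=e^{\kappa/2+o(1)}$. The terms in $\kappa$ cancel, and the theorem is proved. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Asherova, R. M., Smirnov, Yu. F. and Tolstoi, V. N. (1971). Projection operators for simple Lie groups. \emph{Theoret. Math. Phys.} 8.
\item Bloznelis, M. and G\"otze, F. (2001). Orthogonal decomposition of finite population statistics and its applications to distributional asymptotics. \emph{Ann. Statist.} 29.
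\item Canfield, E. R. and McKay, B. D. (2005). Asymptotic enumeration of dense 0-1 matrices with equal row sums and equal column sums. \emph{Electron. J. Combin.} 12, R29.
\item Diaconis, P. (1988). \emph{Group Representations in Probability and Statistics}. Institute of Mathematical Statistics.
\item Eberhard, S., Manners, F. and Mrazovi\'c, R. (2023). Transversals in quasirandom Latin squares. \emph{Proc. London Math. Soc.} 127.
\item Erd\H os, P. and Kaplansky, I. (1946). The asymptotic number of Latin rectangles. \emph{Amer. J. Math.} 68.
\item Godsil, C. D. and McKay, B. D. (1990). Asymptotic enumeration of Latin rectangles. \emph{J. Combin. Theory Ser. B} 48.
\item Good, I. J. and Crook, J. F. (1977). The enumeration of arrays and a generalization related to contingency tables. \emph{Discrete Math.} 19.
\item Greenhill, C. and McKay, B. D. (2009). Random dense bipartite graphs and directed graphs with specified degrees. \emph{Random Structures Algorithms} 35.
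\item Harrow, A. W. (2013). The church of the symmetric subspace. arXiv:1308.6595.
\item Hasheminezhad, M. and McKay, B. D. (2023). Factorisation of the complete bipartite graph into spanning semiregular factors. \emph{Ann. Comb.} 27. Numbering as in arXiv:2206.12793.
\item H\aa stad, J. (2006). The square lattice shuffle. \emph{Random Structures Algorithms} 29.
\item Hedayat, A. and Seiden, E. (1970). F-square and orthogonal F-squares design: a generalization of Latin square and orthogonal Latin squares design. \emph{Ann. Math. Statist.} 41.
\item Lata\l a, R. (1997). Estimation of moments of sums of independent real random variables. \emph{Ann. Probab.} 25.
\item Li, E. (2026). The Godsil--McKay asymptotic for Latin rectangles in the sublinear range of Erd\H os Problem 725. arXiv:2608.01671.
\item Liebenau, A. and Wormald, N. (2023). Asymptotic enumeration of digraphs and bipartite graphs by degree sequence. \emph{Random Structures Algorithms} 62.
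\item McKay, B. D. and Wang, X. (2003). Asymptotic enumeration of 0-1 matrices with equal row sums and equal column sums. \emph{Linear Algebra Appl.} 373.
\item Okounkov, A. and Olshanski, G. (1998). Shifted Schur functions. \emph{St. Petersburg Math. J.} 9.
\item Rota, G.-C. and Taylor, B. D. (1994). The classical umbral calculus. \emph{SIAM J. Math. Anal.} 25.
\item Shun, Z. and McCullagh, P. (1995). Laplace approximation of high dimensional integrals. \emph{J. Roy. Statist. Soc. Ser. B} 57.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Xu, L., Reid, N. and Kong, D. (2023). Gaussian variational approximation with composite likelihood for crossed random effect models. arXiv:2310.12485.
\end{list}
\end{document}
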